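\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\def\RR{{\mathbf R}}
\def\QQ{{\mathbf Q}}
\def\PP{{\mathbf P}}
\def\BB{{\mathbf B}}
\def\cO{\mathcal{O}}
\def\cG{\mathcal{G}}
\def\cA{\mathcal{A}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Global generation via Noether normalization]{Uniform global generation of test ideals via Noether normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C20; Secondary 13A35, 14G17}

\begin{abstract}
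We give an elementary proof of Musta\c{t}\u{a}'s uniform global generation theorem for asymptotic test ideals. It uses no vanishing theorem and no Castelnuovo--Mumford regularity: the generating sections are written down from a Noether normalization. We also include a short derivation of the resulting description of the non-nef locus.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth $n$-dimensional projective variety $X$ over an algebraically closed field $k$ of characteristic $p>0$, and a divisor $D$ on $X$ with $|mD|\neq\emptyset$ for some $m\geq 1$. The singularities of the linear systems $|mD|$, for $m$ large, are measured by the \emph{asymptotic test ideals} $\tau(\lambda\cdot\|D\|)$. These are built from the test ideals of Hara and Yoshida \cite{HY}. Musta\c{t}\u{a} used them in \cite{Mus} to carry over to characteristic $p$ the description of the non-nef locus obtained in characteristic zero in \cite{Nak} and \cite{ELMNP}.

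The main theorem of \cite{Mus}, on which that description rests, is the following (Theorem~A, or Theorem~4.1, in that paper). The purpose of this note is to give a simpler proof.

\begin{thmA}[Musta\c{t}\u{a}]
Let $X$ and $D$ be as above, and let $H$ be an ample divisor such that $|H|$ has no base points. Suppose that $E$ is a divisor and $\lambda\geq 0$ is a rational number for which $E-\lambda D$ is nef. Then for all $d\geq n+1$, the sheaf
$$\tau(\lambda\cdot\|D\|)\otimes\cO_X(K_X+E+dH)$$
is generated by its global sections.
\end{thmA}

For $D=E=0$, this is Smith's case of Fujita's freeness conjecture \cite{Smi}; see also \cite{Ha}. Keeler \cite{Kee} and, independently, Hara (unpublished) proved that case by writing the adjoint bundle as a quotient of a Frobenius push-forward, whose Castelnuovo--Mumford regularity they bounded by Serre vanishing. Schwede \cite{Sch} extended their method to test ideals. The proof in \cite{Mus} follows the same plan. It uses Fujita's vanishing theorem, together with an analysis of the round-ups in the definition of test ideals according to the residue class of $p^e$. Regularity and Fujita vanishing are also the tools in the later versions \cite[\S 5]{TW}, \cite[Proposition~4.1]{Sat}, and \cite[Proposition~2.16]{Iwa}.

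We keep the first step of these proofs, the passage to a Frobenius push-forward, and replace the cohomological part by the following observation. If $H$ is effective, then the coordinate ring of $X\smallsetminus\Supp(H)$ is finite over a polynomial ring $k[t_1,\ldots,t_n]$, with the poles of each $t_i$ bounded by $H$. For $q=p^e$, this polynomial ring is generated over its subring of $q$-th powers by the monomials with all exponents less than $q$. The poles of these monomials are bounded by $nqH$, and after pushing forward by the $e$-th iterate of Frobenius, this costs a twist by just $nH$. No higher cohomology group occurs in the argument.

Counting degrees in the monomial basis is a familiar device in the affine setting. It underlies Anderson's contraction property for Cartier operators \cite{And}, the degree bound of Blickle, Musta\c{t}\u{a}, and Smith for test ideals in polynomial rings \cite[\S 3]{BMS}, and Blickle's gauge bounds \cite{Bli}, and we borrow it from these sources. Ejiri has used a morphism to $\PP^n$, together with an endomorphism of $\PP^n$, to prove generation results for direct images of pluricanonical bundles \cite{Ej1}. What we add is that the count, carried out on a Noether normalization, suffices to prove Theorem~A with its sharp bound on $d$.

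The definitions are recalled in \S 2, and the whole proof of Theorem~A is in \S 3. The last two sections are not needed for that proof. They recover the other results stated in the introduction of \cite{Mus}: Theorems~B and C, on big divisors, in \S 4, and Theorem~D, on pseudo-effective divisors, in \S 5.

\section{Test ideals and ample divisors}

Throughout, $X$, $n$, and $k$ are as in the Introduction, $K_X$ is a canonical divisor, and $H$ is an ample divisor with $\cO_X(H)$ globally generated. Divisors have integer coefficients unless we say otherwise. Sections of a sheaf $\cO_X(B)$ are viewed as rational functions.

Let $F\colon X\to X$ be the absolute Frobenius morphism, and write $q=p^e$. If $\cG$ is a coherent sheaf, then $F^e_*\cG$ has the same sections as $\cG$, and a function $f$ acts on them as multiplication by $f^q$. The functor $F^e_*$ is exact, and
$$(F^e_*\cG)\otimes\cO_X(B)\simeq F^e_*(\cG\otimes\cO_X(qB))$$
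for every divisor $B$. The Cartier operator is a surjection $\Tr\colon F_*\omega_X\to\omega_X$, with iterates $\Tr^e\colon F^e_*\omega_X\to\omega_X$. For an ideal $\frb\subseteq\cO_X$, one defines the ideal $\frb^{[1/q]}$ by $\Tr^e(F^e_*(\frb\cdot\omega_X))=\frb^{[1/q]}\cdot\omega_X$. In particular, $\cO_X^{[1/q]}=\cO_X$. Twisting by a divisor $B$, we get a surjection
\begin{equation}\label{eq_trace}
F^e_*\bigl(\frb\otimes\cO_X(K_X+qB)\bigr)\twoheadrightarrow
\frb^{[1/q]}\otimes\cO_X(K_X+B).
\end{equation}

For a nonzero ideal $\fra$ and $\lambda\in\RR_{\geq 0}$, the ideals $(\fra^{\lceil\lambda q\rceil})^{[1/q]}$ increase with $q$. Their value for $q\gg 0$ is the \emph{test ideal} $\tau(\fra^{\lambda})$; see \cite[\S 2]{BMS}. Now let $D$ be a $\QQ$-divisor of non-negative Iitaka dimension. When $mD$ is integral, we write $\fra_{|mD|}$ for the base ideal of $|mD|$. The \emph{asymptotic test ideal} $\tau(\lambda\cdot\|D\|)$ is the largest of the ideals $\tau(\fra_{|mD|}^{\lambda/m})$, and it is attained for all sufficiently divisible $m$. It decreases as $\lambda$ grows, and $\tau(\lambda\cdot\|\ell D\|)=\tau(\ell\lambda\cdot\|D\|)$ for every positive integer $\ell$.

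Besides these definitions, the proof of Theorem~A uses only the following textbook facts.
\begin{enumerate}
\item[(a)] (Noether normalization) Since $k$ is infinite, an $n$-dimensional domain generated over $k$ by $y_1,\ldots,y_N$ is a finite module over the subalgebra generated by $n$ suitable $k$-linear combinations of the $y_i$.
\item[(b)] If $A$ is ample and $B$ is any divisor, then $\cO_X(B+\ell A)$ is globally generated for $\ell\gg 0$. The morphism defined by an ample and globally generated line bundle is finite \cite[Corollary~1.2.15]{Laz}.
\item[(c)] Ampleness of $\RR$-divisors is an open condition, and the sum of a nef and an ample $\RR$-divisor is ample \cite[Example~1.3.14 and Corollary~1.4.10]{Laz}.
\end{enumerate}

\section{The global generation theorem}

We prove Theorem~A in the following slightly more general form.

\begin{theorem}\label{thm_main}
Let $D$ be a $\QQ$-divisor of non-negative Iitaka dimension and let $\lambda\in\RR_{\geq 0}$. If $L$ is a divisor such that $L-\lambda D$ is ample, then
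$$\tau(\lambda\cdot\|D\|)\otimes\cO_X(K_X+L+nH)$$
is globally generated.
\end{theorem}

Theorem~A is the case $L=E+(d-n)H$. Indeed, $L-\lambda D$ is then the sum of the nef $\QQ$-divisor $E-\lambda D$ and the ample divisor $(d-n)H$. The sections that we need are produced by the next proposition.

\begin{proposition}\label{prop_monomials}
If $A$ is an ample divisor and $q=p^e$, with $e\geq 0$, then $F^e_*\cO_X(K_X+A+nqH)$ is globally generated.
\end{proposition}

\begin{proof}
We prove generation near a given point $x\in X$. Moving $H$ in its linear system, we may assume that $H$ is effective and that $x$ lies in $U=X\smallsetminus\Supp(H)$. A basis $1,y_1,\ldots,y_N$ of $H^0(X,\cO_X(H))$ defines a finite morphism $X\to\PP^N$, and $U$ is the inverse image of the first affine chart. Hence $U$ is affine and $R=\cO_X(U)$ is finite over $k[y_1,\ldots,y_N]$. By Noether normalization, we can write
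$$R=\sum_i k[t_1,\ldots,t_n]\cdot g_i,\qquad\text{with}\quad t_1,\ldots,t_n\in H^0(X,\cO_X(H)),$$
for finitely many $g_i\in R$. Choose $c$ such that all the $g_i$ lie in $H^0(X,\cO_X(cH))$. These choices are independent of $e$ and $A$.

Twisting $\Tr$ by $A+nqH$ and applying $F^e_*$ gives a surjection
$$F^{e+1}_*\cO_X(K_X+pA+npqH)\twoheadrightarrow F^e_*\cO_X(K_X+A+nqH),$$
so we are free to replace $(e,A)$ by $(e+1,pA)$. As $A$ is ample, after doing this enough times we may assume that $\cO_X(K_X+A-cH)$ is generated by global sections $s_j$.

Since $H$ does not meet $U$, the $s_j$ generate $M=\Gamma(U,\cO_X(K_X+A+nqH))$ over $R$. The products $g_is_j$ therefore generate $M$ over $k[t_1,\ldots,t_n]$. Dividing exponents by $q$, we see that the elements
\begin{equation}\label{eq_generators}
t_1^{a_1}\cdots t_n^{a_n}\cdot g_i\cdot s_j,\qquad 0\leq a_1,\ldots,a_n<q,
\end{equation}
generate $M$ over $k[t_1^q,\ldots,t_n^q]$. This ring consists of $q$-th powers of elements of $R$, because $k$ is perfect. Thus the elements \eqref{eq_generators} generate $F^e_*\cO_X(K_X+A+nqH)$ on $U$. They are global sections of this sheaf, since the three factors in \eqref{eq_generators} are global sections of $\cO_X(nqH)$, $\cO_X(cH)$, and $\cO_X(K_X+A-cH)$, respectively.
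\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Fix $m$ such that $\tau(\lambda\cdot\|D\|)=\tau(\fra^{\lambda/m})$, where $\fra=\fra_{|mD|}$. For $q=p^e$, put $r=\lceil\lambda q/m\rceil$ and $A=qL-rmD$. As $q$ grows, $A/q$ tends to the ample $\RR$-divisor $L-\lambda D$. We may therefore fix one $q$ for which $A$ is ample and $\tau(\lambda\cdot\|D\|)=(\fra^r)^{[1/q]}$.

The sheaf $\fra^r\otimes\cO_X(rmD)$ is generated by products of $r$ global sections of $\cO_X(mD)$, so $\fra^r$ is a quotient of $\cO_X(-rmD)^{\oplus v}$ for some $v$. Together with \eqref{eq_trace}, this gives surjections
\begin{align*}
F^e_*\cO_X(K_X+A+nqH)^{\oplus v}
&\twoheadrightarrow F^e_*\bigl(\fra^r\otimes\cO_X(K_X+q(L+nH))\bigr)\\
&\twoheadrightarrow\tau(\lambda\cdot\|D\|)\otimes\cO_X(K_X+L+nH).
\end{align*}
The first sheaf is globally generated by Proposition~\ref{prop_monomials}, hence so is the last.
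\end{proof}

\begin{remark}
The last two surjections are the ones used in \cite{Mus}. The statement of Proposition~\ref{prop_monomials} is also known in substance: the case $e=0$ is in \cite{Kee}, the general case can be obtained by the same regularity argument, and \cite[Lemma~3.4]{Ej2} is closely related. The simplification lies in its proof by means of the sections \eqref{eq_generators}. In addition, since the proposition holds for every pair $(e,A)$, it is applied for a single $q$, and there is no need to control the round-ups uniformly in $e$.
\end{remark}

\section{Orders of vanishing and big divisors}

We write $\BB(D)$ for the stable base locus of a $\QQ$-divisor $D$. The \emph{non-nef locus} $\BB_-(D)$ of an $\RR$-divisor $D$ is the union of the sets $\BB(D+A)$, for $A$ an ample $\RR$-divisor with $D+A$ rational.

Fix an irreducible closed subset $Z\subsetneq X$. The order of vanishing $\ord_Z$ at its generic point is a valuation, since $X$ is smooth. For a big $\QQ$-divisor $D$, one sets
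$$\ord_Z(\|D\|)=\inf_m\frac{\ord_Z(\fra_{|mD|})}{m}
=\inf\{\ord_Z(N)\mid N\geq 0,\ N\sim_{\QQ}D\}.$$
This function of $D$ is homogeneous and subadditive. It vanishes when $Z\not\subseteq\BB(D)$, and in particular when $D$ is ample.

We need two inequalities. For the first, use Kodaira's lemma \cite[Corollary~2.2.7]{Laz} to write $D\sim_{\QQ}A+N$, with $A$ an ample and $N$ an effective $\QQ$-divisor. For rational $\epsilon>0$ we have $(1+\epsilon)D\sim_{\QQ}(D+\epsilon A)+\epsilon N$, and so
\begin{equation}\label{eq_perturb}
(1+\epsilon)\ord_Z(\|D\|)\leq\ord_Z(\|D+\epsilon A\|)+\epsilon\ord_Z(N).
\end{equation}
The second inequality is
\begin{equation}\label{eq_order}
\ord_Z\bigl(\tau(\lambda\cdot\|D\|)\bigr)\leq\lambda\cdot\ord_Z(\|D\|).
\end{equation}
To see it, recall that an ideal $\frb$ is contained in the ideal generated by the $q$-th powers of the elements of $\frb^{[1/q]}$ \cite[Definition~2.2 and Proposition~2.5]{BMS}. Hence $q\cdot\ord_Z(\frb^{[1/q]})\leq\ord_Z(\frb)$. Taking $\frb=\fra_{|mD|}^{\lceil\lambda q/m\rceil}$ and letting $q$ go to infinity, we obtain
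$$\ord_Z\bigl(\tau(\lambda\cdot\|D\|)\bigr)\leq
\ord_Z\bigl(\tau(\fra_{|mD|}^{\lambda/m})\bigr)\leq\frac{\lambda}{m}\ord_Z(\fra_{|mD|})$$
whenever $|mD|\neq\emptyset$. Taking the infimum over $m$ gives \eqref{eq_order}.

The next result is \cite[Theorem~6.1]{Mus}. It needs no test ideals, only the usual perturbation and convexity arguments; compare \cite[Chapter~III]{Nak} and \cite[\S 3]{ELMNP}.

\begin{theorem}\label{thm_cont}
Numerically equivalent big $\QQ$-divisors have the same value of $\ord_Z(\|\cdot\|)$. The resulting function on rational classes has a continuous extension to the big cone in ${\rm N}^1(X)_{\RR}$.
\end{theorem}

\begin{proof}
If $D'\equiv D$, then $D+\epsilon A-D'$ is ample, so $\ord_Z(\|D+\epsilon A\|)\leq\ord_Z(\|D'\|)$. Letting $\epsilon$ go to $0$ in \eqref{eq_perturb} gives $\ord_Z(\|D\|)\leq\ord_Z(\|D'\|)$, and equality follows by symmetry.

We thus have a non-negative convex function $f$ on the rational points of the big cone. Fix rational coordinates, with the sup norm $|\cdot|$, and a cube with rational vertices contained in this open cone. On the cube, $f$ is bounded by its maximum $C$ at the vertices. Let $\delta>0$ be rational, and let $u\neq v$ be rational points of the cube at distance at least $\delta$ from its boundary. Then $w=v+\delta(v-u)/|v-u|$ lies in the cube, and convexity along $[u,w]$ gives $f(v)-f(u)\leq C|v-u|/\delta$. Hence $f$ is Lipschitz near every point of the big cone, and so it extends continuously.
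\end{proof}

From now on we assume that \emph{$Z$ is a point or $k$ is uncountable}, so that $Z$ is not a countable union of proper closed subsets. The following is \cite[Theorem~6.2]{Mus}. The implications involving ii) are proved as in \cite{ELMNP} and \cite{Mus}. We obtain iv)$\Rightarrow$v) from an upper bound on orders of vanishing, in the spirit of \cite{Sat}. This avoids both the subadditivity theorem and the comparison of test ideals under a blow-up.

\begin{theorem}\label{thm_big}
For a big divisor $D$, the conditions below are equivalent.
\begin{enumerate}
\item[i)] $Z\not\subseteq\BB_-(D)$.
\item[ii)] For some divisor $G$, we have $Z\not\subseteq{\rm Bs}(mD+G)$ for all $m\geq 1$.
\item[iii)] The numbers $\ord_Z(\fra_{|mD|})$, for $|mD|\neq\emptyset$, are bounded.
\item[iv)] $\ord_Z(\|D\|)=0$.
\item[v)] None of the ideals $\tau(m\cdot\|D\|)$, for $m\geq 1$, vanishes along $Z$.
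\end{enumerate}
\end{theorem}

\begin{proof}
The implication iii)$\Rightarrow$iv) is clear, and iv)$\Rightarrow$v) follows from \eqref{eq_order}. Theorem~\ref{thm_main}, with $\lambda=m$ and $L=mD+H$, gives v)$\Rightarrow$ii) with $G=K_X+(n+1)H$. If ii) holds, use bigness to choose $m_0$ and an effective divisor $T\sim m_0D-G$. Then $\ord_Z(\fra_{|mD|})\leq\ord_Z(T)$ for all $m>m_0$, which gives iii). Thus ii)--v) are equivalent.

If i) holds, then $\ord_Z(\|D+\epsilon A\|)=0$ in \eqref{eq_perturb} for every $\epsilon$, and iv) follows. Finally, assume ii). Given $j\geq 1$, the sheaf $\cO_X(mH-G)$ is globally generated for $m\gg 0$, so $Z\not\subseteq{\rm Bs}(mjD+mH)$. Hence $Z\not\subseteq\BB(D+\frac{1}{j}H)$. These countably many closed sets have union $\BB_-(D)$, because $A-\frac{1}{j}H$ is ample when $A$ is ample and $j\gg 0$. This proves i).
\end{proof}

Conditions i), iv), and v) do not change when $D$ is replaced by a positive integer multiple. They are therefore equivalent for big $\QQ$-divisors as well.

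\section{Pseudo-effective divisors}

We keep the assumption on $Z$ and $k$. Let $D$ be a pseudo-effective $\RR$-divisor, and let $\cA$ be the set of ample $\RR$-divisors $A$ for which $D+A$ is rational. Following \cite{Nak}, put
$$\sigma_Z(D)=\sup_{A\in\cA}\ord_Z(\|D+A\|).$$
By Theorem~\ref{thm_cont}, the supremum over all ample $\RR$-divisors is the same. The last result is \cite[Theorem~7.2]{Mus}, together with the existence of the ideals appearing in it. We include the argument for completeness. It follows \cite{Mus}, where the stabilization step is credited to Hacon.

\begin{theorem}
For each $\lambda\in\RR_{\geq 0}$, the family of ideals $\tau(\lambda\cdot\|D+A\|)$, with $A\in\cA$, has a smallest member $\tau_+(\lambda\cdot\|D\|)$. Moreover, the conditions below are equivalent.
\begin{enumerate}
\item[i)] $Z\not\subseteq\BB_-(D)$.
\item[ii)] $\sigma_Z(D)=0$.
\item[iii)] None of the ideals $\tau_+(m\cdot\|D\|)$, for $m\geq 1$, vanishes along $Z$.
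\end{enumerate}
\end{theorem}

\begin{proof}
Choose $A_j\in\cA$ whose classes tend to zero, with every $A_j-A_{j+1}$ ample, and consider the big $\QQ$-divisors $D_j=D+A_j$. For any $A\in\cA$, the $\QQ$-divisor $A-A_j$ is ample for $j\gg 0$. Whenever it is ample, we have $\fra_{|mD_j|}\subseteq\fra_{|m(D+A)|}$ for $m$ sufficiently divisible. It follows that
$$\BB_-(D)=\bigcup_j\BB_-(D_j)\qquad\text{and}\qquad\sigma_Z(D)=\sup_j\ord_Z(\|D_j\|).$$
It also follows that the ideals $\tau(\lambda\cdot\|D_j\|)$ decrease with $j$, and that each $\tau(\lambda\cdot\|D+A\|)$ contains one of them.

Take a divisor $L$ with $L-\lambda D_1$ ample. Then every $L-\lambda D_j$ is ample. By Theorem~\ref{thm_main}, the ideals $\tau(\lambda\cdot\|D_j\|)$ are determined by a decreasing sequence of subspaces of the finite-dimensional space $H^0(X,\cO_X(K_X+L+nH))$. They therefore stabilize, and the stable value is the required ideal $\tau_+(\lambda\cdot\|D\|)$.

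Conditions i), ii), and iii) now say that every $D_j$ satisfies, respectively, condition i), iv), and v) of Theorem~\ref{thm_big}; for i), this uses the assumption on $Z$ and $k$. Hence they are equivalent.
\end{proof}

\end{document}
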